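# The Power of Exact Transformers on Data Sequences: How Far the TC⁰ Bound Extends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergsträßer, Köcher, Lin and Zetzsche proved that unique hard attention transformers (UHAT) with real weights, built from affine maps and ReLU, accept only $\mathsf{TC}^0$ languages of data sequences. We prove the same bound when scores and feed-forward layers are arbitrary functions definable from Pfaffian functions. This covers layer normalization, GELU, sigmoid and exponentiation, in exact real arithmetic and with no margin assumption. We also prove the bound for average hard attention with real weights and piecewise polynomial layers. Finally, we show that exact softmax transformers solve the assignment problem with binary weights on instances of any fixed polylogarithmic size. So does average hard attention with any definable activation that is not piecewise polynomial. Hence the bound fails for these two models, unless the assignment problem, and with it the comparator class $\mathsf{CC}$, has circuits of depth $O(n^\varepsilon)$ for every $\varepsilon>0$.

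## 1 Introduction

Circuit complexity is a standard tool for describing what transformers can express; see the survey [S+24]. Its best-known conclusion is that transformers can be simulated in $\mathsf{TC}^0$. Most theorems of this kind concern a model that rounds its intermediate values [MSS22, MS23]. The usual definition of a transformer, however, works with real numbers and uses square roots and exponentials.

The difference matters especially for *data sequences*, whose letters are tuples of rationals. Even a single letter can then lie arbitrarily close to a decision boundary. We therefore ask: *which transformers remain in $\mathsf{TC}^0$ when they are evaluated exactly?*

**Connections to circuit complexity.** To our knowledge, the strongest answers so far are the following.

- Bergsträßer, Köcher, Lin and Zetzsche [BKLZ24] showed that UHAT over data sequences are in $\mathsf{TC}^0$ but not in $\mathsf{AC}^0$. They allow real weights and arbitrary positional encodings, but only dot-product scores, affine maps and ReLU. They ask about average hard attention and softmax attention.
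- Chiang [Chi25] showed that average hard attention transformers (AHAT) are in uniform $\mathsf{TC}^0$ if they have rational weights, positional encodings of polynomial bit length, and no layer normalization. For exact softmax transformers he obtains the bound assuming an acceptance margin of $2^{-\mathrm{poly}(n)}$.

Without a margin, neither result permits a single square root or exponential.

**The first contribution** removes this restriction for UHAT. Call a function *definable* if it is first-order definable over the real field with all Pfaffian functions (Section 2). Layer normalization, GELU, SiLU, gated units and all their compositions are definable.

**Theorem 1.** *Every UHAT with definable score and output functions, arbitrary real parameters and an arbitrary positional encoding accepts a language in $\mathsf{TC}^0$. More precisely, on $n$ letters with $m$-bit entries, the language has circuits of constant depth and size $(nm)^{O(1)}$ whose majority gates have fan-in $m^{O(1)}$.*

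The fan-in bound shows that UHAT stay in $\mathsf{AC}^0$ exactly as long as $m$ is polylogarithmic in $n$ (Corollary 14). Some hypothesis on the functions is necessary: one analytic activation on $[0,1]$ can take UHAT outside $\mathsf{P}/\mathrm{poly}$ (Proposition 15).

**Average hard attention and softmax attention.** **The second contribution** answers the question of [BKLZ24] on average hard attention.

**Theorem 2.** *Every AHAT with semialgebraic score functions, piecewise polynomial output functions, arbitrary real parameters and an arbitrary positional encoding accepts a language in $\mathsf{TC}^0$.*

One would like a single theorem covering all definable components and all three kinds of attention. **The third contribution** is evidence that such a theorem is false.

The input of the *assignment problem* $\mathsf{ASSIGN}_k$ is a $k\times k$ matrix $(w_{ij})$ of nonnegative $k$-bit integers. The output is the matrix of the lexicographically first permutation $\pi$ minimizing $\sum_i w_{i\pi(i)}$. A Boolean function $g$ is a *projection of $L$ of length $N$* if $g(z)=1\iff u(z)\in L$, where $u(z)$ is a string of length $N$ in which each symbol depends on at most one bit of $z$.

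**Theorem 3.** *Let $\varepsilon>0$. Each of the following classes contains a transformer $T$ such that, for all large $k$, every output bit of $\mathsf{ASSIGN}_k$ is a projection of $L(T)$ of length $2^{O(k^\varepsilon)}$.*

*(a) Standard softmax transformers with ReLU, rational weights, no masking and no positional encoding.*

*(b) Standard AHAT with positional encoding and activations ReLU and $\sigma$, where $\sigma:\mathbb R\to\mathbb R$ is any fixed definable function that is not piecewise polynomial. Here the letters $0$ and $1$ suffice.*

Consider the following hypothesis.

> **(H)** For some $\delta>0$, $\mathsf{ASSIGN}_k$ has no Boolean circuits of fan-in two and depth $O(k^\delta)$.

If (H) fails, then every problem in the comparator class $\mathsf{CC}$, including stable marriage, has circuits of depth $O(n^\varepsilon)$ for every $\varepsilon>0$ (Remark 18). No such bound is known to us. The class $\mathsf{CC}$ is conjectured not to lie in $\mathsf{NC}$, with oracle evidence [MS92, CFL14], and (H) follows from a quantitative, nonuniform form of that conjecture. The recent $\mathsf{NC}$ algorithm for bipartite matching [C+26] treats polynomially bounded weights and does not affect (H).

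**Corollary 4.** *Assume (H), and let $\sigma:\mathbb R\to\mathbb R$ be definable. Consider standard transformers with activations ReLU and $\sigma$, real weights and positional encodings. Their languages all lie in $\mathsf{TC}^0$*

- *for every $\sigma$, under unique hard attention;*
- *exactly when $\sigma$ is piecewise polynomial, under average hard attention;*
- *for no $\sigma$, under softmax attention.*

*In the negative cases, there is no $c$ such that all the languages lie in $\mathsf{NC}^c$.*

**Technical challenges.** A circuit for Theorem 1 must decide inequalities such as $e^{e^x}+e^{e^y}>e^{e^z}$ for binary rationals $x,y,z$. Numerical approximation would need a lower bound on the difference of the two sides, and with arbitrary real parameters there is none.

We avoid such bounds. We show that the $m$-bit points very close to the boundary of a definable set lie on polynomially many algebraic hypersurfaces of polynomial degree. On these we recurse in lower dimension. The result is a small family of polynomials whose signs determine membership.

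The method comes from rational point counting [BP89, PW06]. Its main ingredient is the parametrization lemma of Binyamini, Novikov and Zak [BNZ24]. Rational points *near* definable sets were studied by Habegger [Hab18] and, with polylogarithmic bounds for one curve, by Cheng [Che26]. Those works count points, whereas we must also determine on which side of the boundary each point lies.

For Theorem 3, the difficulty is to obtain a seemingly sequential computation from a constant number of layers. Exact exponentials let one term of a determinant dominate all others, even for binary weights. The determinant has constant-depth formulas of subexponential size, and softmax can evaluate their products.

**Notation.** All circuit classes are nonuniform. We use that iterated addition, iterated multiplication and comparison of integers, and hence of fractions, are in $\mathsf{TC}^0$ [HAB02]. We write $[n]=\{1,\dots,n\}$ and
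$$\mathbb Q_m=\{a/b : a,b\in\mathbb Z,\ |a|\le 2^m,\ 1\le b\le 2^m\},$$
always with $m\ge2$. Distances are taken in the maximum norm.

## 2 Transformer encoders and their languages

We follow [BKLZ24], with more general components.

**Definable functions.** Analytic functions $f_1,\dots,f_r:\mathbb R^k\to\mathbb R$ form a *Pfaffian chain* if every $\partial f_i/\partial x_j$ is a real polynomial in $x,f_1,\dots,f_i$. A real polynomial in $x,f_1,\dots,f_r$ is a *Pfaffian function*. Examples are $\exp$, $\tanh$, $\arctan$ and $\operatorname{erf}$.

A set is *definable* if a first-order formula over $(\mathbb R,+,\cdot,<)$, using real constants and Pfaffian functions, defines it. A function is definable if its graph is. Thus division, roots, logarithms and case distinctions are available. A function is *piecewise polynomial* if its domain splits into finitely many semialgebraic sets, on each of which it is given by polynomials.

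**Encoder layers.** A layer consists of a *score function* $S:\mathbb R^d\times\mathbb R^d\to\mathbb R$ and an *output function* $C:\mathbb R^d\times\mathbb R^d\to\mathbb R^{d'}$. It may also have a *mask*, which gives, for each sequence length and position $i$, a nonempty set of admissible positions $j$.

The layer maps $(v_i)_i$ to $(C(v_i,a_i))_i$. The attention vector $a_i$ is formed from the admissible $v_j$ in one of three ways:

- *unique hard attention* takes the leftmost $v_j$ maximizing $S(v_i,v_j)$;
- *average hard attention* takes the mean over all maximizing positions;
- *softmax attention* takes the mean with weights proportional to $\exp S(v_i,v_j)$.

**Transformer encoders.** A transformer is a finite sequence of layers with the same kind of attention. Several heads and residual connections can be simulated by keeping copies of coordinates.

A transformer is *standard* if each score has the form $\langle Av_i,Bv_j\rangle$ with $A,B$ affine, and each output function is a composition of affine maps and activations applied to single coordinates. The UHAT of [BKLZ24] are standard, with ReLU as the only activation.

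**Accepted languages.** A *positional encoding* is any function $p:\mathbb N^2\to\mathbb R^s$. On input $u_1,\dots,u_n\in\mathbb Q^d$, put $u_{n+1}=0$ and run the transformer on the vectors
$$z_i=(p(i,n+1),u_i),\qquad i\in[n+1].$$
The input belongs to $L(T)$ if the first coordinate of the first output vector is positive.

## 3 UHAT and $\mathsf{TC}^0$

This section proves Theorem 1 and then shows that it is sharp in two respects.

**Input encoding.** As in [BKLZ24], an input is written as a list of binary numerators and denominators with separators. Leading zeros are allowed. A $\mathsf{TC}^0$ circuit can count separators and copy the numbers into fields of fixed width, with positive denominators. So it suffices to construct, for all $n$ and $m$, a circuit for $n$ letters with entries in $\mathbb Q_m$. On a string of length $N$ we run these circuits for $m=N$ and all $n\le N$, and select the right answer.

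There are three steps. Step I describes a definable set, on $m$-bit points, by signs of polynomials. Step II evaluates these signs in $\mathsf{TC}^0$. Step III reduces a UHAT to polynomially many such tests.

### Step I: Definable sets as polynomials

A finite family of real polynomials *decides $X$ on $U$* if any two points of $U$ that give the family the same signs in $\{-,0,+\}$ are both in $X$ or both outside $X$. The *complexity* of the family is the maximum of its cardinality and its degrees. For $X\subseteq\mathbb R^{s+k}$ and $\theta\in\mathbb R^s$, let $X_\theta=\{x:(\theta,x)\in X\}$.

**Proposition 5.** *For every definable $X\subseteq\mathbb R^{s+k}$ there is a constant $c$ such that, for all $\theta\in\mathbb R^s$ and all $m$, some family of complexity at most $m^c$ decides $X_\theta$ on $\mathbb Q_m^k$.*

We need three known results. The first assigns a *format* $F$ and a *degree* $D$ to the so-called restricted sub-Pfaffian sets.

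**Fact 6** ([BV22]; see [BNZ24, Sections 2–3 and the proof of Corollary 1]). *The restricted sub-Pfaffian sets form an o-minimal structure. They are the union of classes $\Omega_{F,D}$, increasing in both indices, with these properties.*

1. *If $P\in\mathbb R[x_1,\dots,x_k]$, then $\{P=0\}\in\Omega_{k,\deg P}$.*
2. *A set defined by a fixed first-order formula from sets in $\Omega_{F,D}$ has format $O_F(1)$ and degree $\mathrm{poly}_F(D)$. An intersection of $t$ sets in $\Omega_{F,D}$ lies in $\Omega_{F+1,tD}$.*
3. *For each Pfaffian function $f$, the sets $\{f=0\}\cap[-t,t]^k$ lie in one class $\Omega_{F,D}$ that does not depend on $t$.*

**Fact 7** ([BNZ24, Section 1.2]). *Let $Y\subseteq[0,1]^k$ lie in $\Omega_{F,D}$ and have dimension $\mu$. Let $r\in\mathbb N$ and $\eta>0$. There are $\mathrm{poly}_F(D,r,|\log\eta|)$ maps $\phi:(0,1)^\mu\to Y$ of class $C^r$ such that:*

- *all their partial derivatives of order at most $r$ are bounded by $1$;*
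- *every point of $Y$ is within distance $\eta$ of one of their images.*

**Fact 8** (cylindrical decomposition; [Col75], [BPR06, Chapters 5 and 11]). *Fix $k$. Every family of polynomials in $k$ variables of complexity at most $t$, where $t\ge2$, is contained in a family of complexity $t^{O(1)}$ whose nonempty sign classes are the cells of a cylindrical decomposition. There are $t^{O(1)}$ cells. Each cell is connected, and either it is open or deleting a suitable coordinate is injective on it.*

This is the version in which each elimination step first closes the family under derivatives in the eliminated variable. Thom's lemma then makes every sign class a single cell.

On a finite set, a definable set can be replaced by one of bounded format and degree. The proof is in Appendix A.1.

**Lemma 9.** *For every definable $X\subseteq\mathbb R^k$ there are $F,D$ such that, for every finite $U\subseteq\mathbb R^k$, some $Z\in\Omega_{F,D}$ satisfies $Z\cap U=X\cap U$.*

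Next we construct integer polynomials that are very small on a set of lower dimension.

**Lemma 10.** *Let $m\ge k\ge1$, and put $d=7(8k^2m)^{k-1}$ and $q=kmd$. Let $Y\subseteq[0,1]^k$ lie in $\Omega_{F,D}$ and have dimension less than $k$. There is a set $\mathcal P$ of $\mathrm{poly}_{F,k}(D,m)$ nonzero integer polynomials, of degree less than $d$ in each variable, such that at every point of $Y$ some $P\in\mathcal P$ satisfies $|P|<2^{-q}$.*

*Proof.* Apply Fact 7 with $r=8kq$ and $\eta=2^{-6q}$. We construct one polynomial for each map $\phi$.

Let $P$ have degree less than $d$ in each variable and coefficients of absolute value at most $2^q$. These absolute values sum to at most $d^k2^q\le2^{2q}$. A monomial composed with $\phi$ is a product of at most $kd$ coordinates of $\phi$. The product rule therefore gives
$$|\partial^\alpha(P\circ\phi)|\le 2^{2q}(kd)^{|\alpha|}\qquad(|\alpha|\le r).\tag{1}$$

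Let $t_0$ be the centre of $(0,1)^\mu$. Associate with $P$ the numbers
$$c_\alpha(P)=(kd)^{-|\alpha|}\,\partial^\alpha(P\circ\phi)(t_0)\in[-2^{2q},2^{2q}]\qquad(|\alpha|<r).$$
Since $\mu\le k-1$, there are at most $r^{k-1}=d^k/7$ of them. Divide their range into $2^{6q+1}\le2^{7q}$ intervals of length $2^{-4q}$. This gives at most $2^{qd^k}$ boxes for the vector $(c_\alpha(P))_\alpha$.

There are $(2^q+1)^{d^k}$ polynomials with coefficients in $\{0,\dots,2^q\}$, so two of them fall in the same box. Their difference $P$ is nonzero, satisfies (1), and has $|c_\alpha(P)|\le2^{-4q}$ for all $|\alpha|<r$. Taylor's formula at $t_0$ yields
$$|P\circ\phi|\le 2^{-4q}e^{k^2d/2}+2^{2q}\frac{(k^2d/2)^r}{r!}\le 2^{-3q}+2^{-6q}.$$
Here we used $k^2d\le q$ and $(q/2)^r/r!\le(eq/(2r))^r\le2^{-8q}$.

On $[0,1]^k$, the polynomial $P$ has Lipschitz constant at most $kd\,2^{2q}\le2^{3q}$. Hence $|P|\le3\cdot2^{-3q}<2^{-q}$ at all points of the cube within distance $\eta$ of the image of $\phi$. ∎

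Write $\Gamma_m=\mathbb Q_m\cap[0,1]$.

**Lemma 11.** *Every $X\subseteq\mathbb R^k$ in $\Omega_{F,D}$ is decided on $\Gamma_m^k$ by a family of complexity $\mathrm{poly}_{F,k}(D,m)$.*

*Proof.* We use induction on $k$, for all $F$ simultaneously. For $k=0$ the empty family works. Let $k\ge1$. We may assume $m\ge k$.

Let $Y$ be the intersection of $[0,1]^k$ with the topological boundary of $X$. By o-minimality, $\dim Y<k$ [vdD98, Chapter 4]. By Fact 6, $Y$ has bounded format and polynomial degree. Take $\mathcal P$, $d$ and $q$ from Lemma 10. For $x\in\Gamma_m^k$ and $P\in\mathcal P$, the number $P(x)$ has a denominator at most $2^{kmd}$. Thus
$$P(x)=0\quad\text{or}\quad|P(x)|\ge2^{-q}.\tag{2}$$

Apply Fact 8 to the polynomials $x_i$ and $x_i-1$ for $i\in[k]$, together with $P$ and $P\pm2^{-q}$ for $P\in\mathcal P$. Call the resulting family $\mathcal R$. Consider a cell $E$ that contains a point $x\in\Gamma_m^k$.

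*Suppose $E$ is open.* The signs of $x_i$ and $x_i-1$ show that $E\subseteq[0,1]^k$. Each $P\in\mathcal P$ is nonzero and has constant sign on the open set $E$, so $P(x)\ne0$. By (2), $|P(x)|\ge2^{-q}$. Since $P\pm2^{-q}$ also have constant signs, $|P|\ge2^{-q}$ throughout $E$.

This holds for all $P\in\mathcal P$, so $E$ misses $Y$, and hence misses the boundary of $X$. Being connected, $E$ is contained in $X$ or disjoint from it.

*Suppose $E$ is not open.* Let $\pi$ delete a coordinate and be injective on $E$. For $y\in E$ we then have
$$y\in X\iff\pi(y)\in\pi(X\cap E).$$
By Fact 6, $\pi(X\cap E)$ has bounded format and degree polynomial in $D$ and $m$. By induction, a family of polynomial complexity decides it on $\Gamma_m^{k-1}$. Composing with $\pi$ gives a family $\mathcal R_E$ that decides $X$ on $E\cap\Gamma_m^k$.

The union of $\mathcal R$ and all the $\mathcal R_E$ has polynomial complexity. Two points of $\Gamma_m^k$ with the same signs lie in the same cell. By the two cases above, they agree on membership in $X$. ∎

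*Proof of Proposition 5.* By Lemma 9, some $Z\in\Omega_{F,D}$ agrees with $X$ on $\{\theta\}\times\mathbb Q_m^k$, where $F,D$ depend only on $X$. Let $\psi$ apply $t\mapsto(t+2^m)/2^{m+1}$ to each coordinate. It maps $\mathbb Q_m^k$ into $\Gamma_{2m+1}^k$.

In the definition of $\psi(Z_\theta)$ from $Z$, the numbers $\theta$ and $2^m$ occur only as coefficients of linear polynomials. So its format and degree are bounded independently of $\theta$ and $m$. Apply Lemma 11 to this set and compose the resulting polynomials with $\psi$. ∎

### Step II: Evaluating the signs

The next lemma is known. See [FT87] for an algorithmic version and [BKLZ24, Section 3] for the version used with UHAT. We include the short proof.

**Lemma 12.** *For every $c\in\mathbb R^t$ and integer $B\ge1$, there is $c'\in\mathbb Z^t$ with $\|c'\|_\infty\le t!\,B^t$ such that $\langle c,w\rangle$ and $\langle c',w\rangle$ have the same sign for all $w\in\mathbb Z^t$ with $\|w\|_\infty\le B$.*

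*Proof.* For each such $w$, require $\langle y,w\rangle\ge1$, $=0$ or $\le-1$, according to the sign of $\langle c,w\rangle$. A large multiple of $c$ satisfies these constraints. A minimal face of the resulting polyhedron is an affine space, given by at most $t$ independent constraints read as equations. By Cramer's rule it contains a point with a common denominator and numerators bounded by $t!\,B^t$. Multiply this point by the absolute value of the denominator. ∎

**Proposition 13.** *Let $X\subseteq\mathbb R^{s+k}$ be definable. For all $\theta$ and $m$, membership of $x\in\mathbb Q_m^k$ in $X_\theta$ is decided by a threshold circuit of constant depth and size $m^{O(1)}$. The constants depend only on $X$.*

*Proof.* Take the family from Proposition 5, and let $P=\sum_\beta c_\beta x^\beta$ be a member of degree $g$. If $x_i=a_i/b_i$ with $b_i>0$, then $P(x)$ has the sign of
$$\sum_\beta c_\beta\prod_{i=1}^k a_i^{\beta_i}b_i^{g-\beta_i}.$$
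As $k$ is fixed, there are $m^{O(1)}$ products, each with $m^{O(1)}$ bits. By Lemma 12 we may replace the $c_\beta$ by integers with $m^{O(1)}$ bits. So the sign is computable in $\mathsf{TC}^0$.

By Fact 8, the family has only $m^{O(1)}$ realizable sign vectors. Take the disjunction over those that occur on $X_\theta\cap\mathbb Q_m^k$. ∎

### Step III: Constructing the circuits

We track the input positions from which a vector was computed, as Hao, Angluin and Frank do over finite alphabets [HAF22].

*Proof of Theorem 1.* Let $S_\ell$ and $C_\ell$ be the functions of layer $\ell$. Define $\Phi_0(z)=z$ and
$$\Phi_\ell(\bar z,\bar z')=C_\ell\big(\Phi_{\ell-1}(\bar z),\Phi_{\ell-1}(\bar z')\big).$$
Each $\Phi_\ell$ is a fixed definable function of $2^\ell$ initial vectors.

Put $J_0(i)=(i)$. If $i$ attends to $j$ in layer $\ell$, let $J_\ell(i)$ be the concatenation of $J_{\ell-1}(i)$ and $J_{\ell-1}(j)$. By induction, the vector at position $i$ after layer $\ell$ is $\Phi_\ell(z_{J_\ell(i)})$. Here $z_J$ lists the initial vectors indexed by $J$.

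For all $I,J,J'\in[n+1]^{2^{\ell-1}}$, let $\mathrm{Test}(I,J,J')$ be the condition
$$S_\ell\big(\Phi_{\ell-1}(z_I),\Phi_{\ell-1}(z_J)\big)>S_\ell\big(\Phi_{\ell-1}(z_I),\Phi_{\ell-1}(z_{J'})\big).$$
It asks whether a constant number of input entries form a point of $X_\theta$. The definable set $X$ depends only on the transformer and $\ell$, and $\theta$ consists of values of the positional encoding. By Proposition 13, each of these $n^{O(1)}$ tests has a constant-depth circuit of size $m^{O(1)}$.

Suppose we have gates for all statements $[J_{\ell-1}(i)=I]$. Define
$$\mathrm{Better}(i,j,j')=\bigvee_{I,J,J'}[J_{\ell-1}(i)=I]\wedge[J_{\ell-1}(j)=J]\wedge[J_{\ell-1}(j')=J']\wedge\mathrm{Test}(I,J,J').$$
With $j,j'$ ranging over the positions admissible for $i$, position $i$ attends to $j$ exactly when
$$\mathrm{Att}(i,j)=\bigwedge_{j'<j}\mathrm{Better}(i,j,j')\wedge\bigwedge_{j'>j}\neg\mathrm{Better}(i,j',j)$$
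holds. Therefore
$$[J_\ell(i)=IJ]=[J_{\ell-1}(i)=I]\wedge\bigvee_j\big(\mathrm{Att}(i,j)\wedge[J_{\ell-1}(j)=J]\big).$$

After the last layer $\ell$, accept if for some $J$ we have $J_\ell(1)=J$ and the first coordinate of $\Phi_\ell(z_J)$ is positive. The latter condition is again covered by Proposition 13.

Each layer adds constant depth and polynomially many gates. Majority gates occur only inside the tests, so their fan-in is $m^{O(1)}$. ∎

We turn to sharpness.

**Corollary 14.** *Restrict inputs of $n$ letters to entries in $\mathbb Q_{m(n)}$. The languages of all the UHAT in Theorem 1 are then in $\mathsf{AC}^0$ if and only if $m(n)=(\log n)^{O(1)}$.*

*Proof.* Majority on polylogarithmically many bits is in $\mathsf{AC}^0$ [AB84], so Theorem 1 gives one direction.

Conversely, a UHAT can compare two fractions in its first letter. This comparison is $\mathsf{TC}^0$-hard under constant-depth reductions [Bus92, BKLZ24]. By the parity lower bound [Hås86], constant-depth Boolean circuits for it have size $2^{m^{\Omega(1)}}$. This is $(nm)^{O(1)}$ only if $m=(\log n)^{O(1)}$. ∎

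**Proposition 15.** *There is an entire function $\sigma$, real on $\mathbb R$, such that $\{(x,y)\in\mathbb Q^2:0\le x\le1,\ \sigma(x)>y\}$ is not in $\mathsf P/\mathrm{poly}$.*

The proof is in Appendix A.2. A single layer can clamp $x$ to $[0,1]$ and output $\sigma(x)-y$. Restricted analytic functions generate an o-minimal structure, so o-minimality alone would not suffice in Theorem 1.

## 4 AHAT and $\mathsf{TC}^0$

An average can depend on all positions, so Step III no longer applies. Instead we compute symbolically in the real constants and round only when a sign is needed. Treating products of real weights as new linear parameters is an idea used by Maass for piecewise polynomial networks [Maa97]. We combine it with exact rational evaluation as in [Chi25].

*Proof of Theorem 2.* By the Tarski–Seidenberg theorem, each relation $S(v,w)>S(v,w')$ is a Boolean combination of sign conditions on finitely many fixed real polynomials. The same holds for membership in the pieces of the output functions.

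Fix $n$ and $m$. Let $c=(c_1,\dots,c_t)$ list the coefficients of these polynomials, the coefficients of the output polynomials, and all entries of $p(1,n+1),\dots,p(n+1,n+1)$. Then $t=O(n)$.

A *name* for a real number $v$ is a polynomial $Q\in\mathbb Q[\xi_1,\dots,\xi_t]$ with $Q(c)=v$, stored as its list of coefficients. Names of constant degree have $n^{O(1)}$ coefficients. On such names, with coefficients of polynomial bit length, the following operations are in $\mathsf{TC}^0$.

1. *Sum or product of two names.* Each new coefficient is a sum of polynomially many fractions or products of two fractions.
2. *Mean of a nonempty subset of $n+1$ names, given by a bit vector.* Add the selected coefficients and divide by the number of selected names.
3. *Sign of the named number.* Multiply by the product of all the positive denominators. The sign is then that of $\langle\hat c,w\rangle$, where $\hat c$ is the fixed vector of monomials in $c$ and $w$ is an integer vector of polynomial bit length. Replace $\hat c$ using Lemma 12.

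Each operation keeps the degree constant and the bit length polynomial.

Initially, an input entry names itself and a positional entry is named by its variable. In each layer, operations 1 and 3 compare all pairs of scores and so find the maximizing positions. Operation 2 gives names for the attention vectors. Operations 1 and 3 then find the piece of the output function and evaluate it.

Each layer thus needs a constant number of rounds of these operations. One more sign computation decides acceptance. ∎

## 5 Assignment problems solved by transformers

This section proves Theorem 3 and Corollary 4. Fix an integer $\Delta>1/\varepsilon$, let $k$ be large, and put
$$d=\lceil(2k)^{1/\Delta}\rceil,\qquad K=d^\Delta.$$
Then $2k\le K=O(k)$ and $d\log k=O(k^\varepsilon)$. Implied constants may depend on $\Delta$.

### Step I: Assignments as formulas

A *literal* is an expression $\exp(-a-bz)$, where $z$ is an input bit and $a,b$ are integers in $[0,2^{k^2}]$. In particular, $1$ is a literal. A *$(d,M)$-formula* of height $0$ is a literal. One of height $h+1$ has the form
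$$\frac1M\sum_{\mu=1}^M s_\mu\prod_{\nu=1}^d f_{\mu\nu},\qquad s_\mu\in\{-1,0,1\},$$
where the $f_{\mu\nu}$ have height $h$. All values lie in $[-1,1]$.

**Lemma 16.** *For every output bit of $\mathsf{ASSIGN}_k$ there is a $(d,M)$-formula $f$ of height $2\Delta$, with $M=k^{O(d)}$, such that on every input $|f|\ge\exp(-2^{k^2})$, and $f>0$ if and only if the bit is $1$.*

*Proof.* We use a determinant with one dominant term, as in [MVV87]. Put
$$w'_{ij}=k^kw_{ij}+(j-1)k^{k-i},\qquad X_{ij}=\exp(-k^2w'_{ij}).$$
The required permutation $\pi$ is the unique minimizer for the integer weights $w'$, and its weight is at most $k^{k+1}2^k$. In absolute value, each other term of $\det X$ is at most $e^{-k^2}$ times the term of $\pi$. Since $k!\,e^{-k^2}\le1/2$, the determinant has the sign of that term, and
$$|\det X|\ge\tfrac12\exp(-k^{k+3}2^k).$$

Let the output bit ask whether $\pi(i_0)=j_0$. Obtain $X'$ from $X$ by negating the entry $(i_0,j_0)$. The same estimate holds for $X'$, and the dominant term changes sign exactly when $\pi(i_0)=j_0$. Let $Y=\operatorname{diag}(X,X',I)$ have order $K$. The output bit is $1$ if and only if $-\det Y>0$.

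By the branching program of Mahajan and Vinay [MV97],
$$-\det Y=u^{\mathsf T}A_1\cdots A_Kv.$$
Here the $A_t$ have order $W=O(K^2)$, each of their entries is $0$ or a specified entry of $Y$, and $u,v\in\{-1,0,1\}^W$ are fixed. Put $M=W^{d+1}$, and ignore the factors $1/M$ for the moment.

Expanding $w_{ij}$ in binary writes $X_{ij}$ as a product of $k+1\le K$ literals. After padding with $1$, every entry of every $A_t$ is therefore a formula of height $\Delta$, with at most one nonzero $s_\mu$ in each sum.

Now multiply the matrices in groups of $d$, in $\Delta$ rounds. An entry of a product of $d$ matrices is a sum of $W^{d-1}$ products. In the last round we include $u$ and $v$, which gives $W^{d+1}$ terms with coefficients in $\{-1,0,1\}$. Padding with zero terms yields a formula of height $2\Delta$.

Restoring the factors $1/M$ multiplies its value by $M^{-(1+d+\dots+d^{2\Delta-1})}\ge M^{-K^2}$. Hence
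$$|f|\ge\tfrac14M^{-K^2}\exp(-2k^{k+3}2^k)\ge\exp(-2^{k^2})$$
for large $k$. ∎

### Step II: Formulas as softmax trees

A *softmax tree* is a rooted tree in which every node $v$ has integer labels
$$\lambda_v\in\{0,d\},\qquad\alpha_v\le0,\qquad(\gamma_v,\delta_v)\in\{(0,0),(\pm1,0),(0,\pm1)\}.$$
We require that leaves have $\delta=0$, that their parents have $\lambda=0$, and that each inner node has a child with $\alpha=0$. Leaves have value $0$. An inner node $v$ has value
$$y_v=\frac{\sum_u e^{\alpha_u+\lambda_vy_u}(\gamma_u+\delta_uy_u)}{\sum_u e^{\alpha_u+\lambda_vy_u}},\tag{3}$$
where $u$ ranges over its children. All values lie in $[-1,1]$, and (3) does not depend on the values of leaves.

**Lemma 17.** *For $f$ as in Lemma 16, there is a softmax tree of height $6\Delta+1$ with $2^{O(d\log k)}$ nodes whose root value has the sign of $f$ and absolute value at least $\exp(-2^{k^3})$. Its labels have $O(k^2)$ bits. Only the labels $\alpha$ of leaves depend on the input, each on at most one bit.*

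*Proof.* Put $\Lambda=2^{k^2+1}$ and $\tau=e^{-\Lambda}$, so that $|f|\ge\sqrt\tau$. We use three gadgets. Labels that are not mentioned are zero.

*Literals.* For $x=\exp(-a-bz)$, take a node with two leaves. Give one leaf the labels $\alpha=-\Lambda-a-bz$ and $\gamma=1$. The node has value $\tau x/(1+\tau x)$.

*Signed means.* Take a node with $\lambda=0$ whose $t$ children have values $y_\mu$ and labels $\delta=s_\mu$. Its value is $\frac1t\sum_\mu s_\mu y_\mu$.

*Products.* Given trees with values $y_1,\dots,y_d$, take a node with $\lambda=d$ and one child for each $\omega\in\{\pm1\}^d$. This child computes $\frac1d\sum_\nu\omega_\nu y_\nu$ from fresh copies of the trees and has $\gamma=\prod_\nu\omega_\nu$. The node has value
$$\frac{\sum_\omega\prod_\nu\omega_\nu e^{\omega_\nu y_\nu}}{\sum_\omega\prod_\nu e^{\omega_\nu y_\nu}}=\prod_{\nu=1}^d\tanh y_\nu.$$

Replace each part of $f$ by its gadget. The tree has height $6\Delta+1$ and $O((M2^dd)^{2\Delta})=2^{O(d\log k)}$ nodes.

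Let a subformula $g$ of height $h$ correspond to the value $y$, and put $\hat y=y/\tau^{d^h}$. We claim that
$$|\hat y|\le1,\qquad|\hat y-g|\le(2d)^h\tau.$$
For $h=0$ we have $\hat y=g/(1+\tau g)$ with $0<g\le1$, so the claim holds.

For the induction step, use $|\tanh y|\le|y|$ and $|\tanh y-y|\le|y|^3$. They show that $\tanh(y)/\tau^{d^h}$ lies in $[-1,1]$ and differs from $\hat y$ by at most $\tau$. Errors at most add in a product of numbers in $[-1,1]$, and a signed mean does not increase them. So the next error is at most $d((2d)^h+1)\tau\le(2d)^{h+1}\tau$. This proves the claim.

For large $k$ we have $(2d)^{2\Delta}\tau\le\sqrt\tau/2$. The root value therefore has the sign of $f$ and absolute value at least $\tau^{K^2}\sqrt\tau/2\ge\exp(-2^{k^3})$. ∎

### Step III: Evaluating the trees

The tree is passed to the transformer as its input. Ehrmuth and Strieker [ES26] similarly simulate arithmetic circuits given as input, using average hard attention.

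*Proof of Theorem 3(a).* Number the nodes $1,\dots,n$, starting with the root. Let $b_j$ be the parent of $j$, with $b_1=0$. Put $G=2^{k^4}$, and let the $j$-th letter be
$$(2Gj,\ \lambda_j,\ b_j,\ \alpha_j-Gb_j^2,\ \gamma_j,\ \delta_j)\in\mathbb Z^6.$$
With fields of fixed width, the encoding has length $2^{O(d\log k)}=2^{O(k^\varepsilon)}$. Each symbol depends on at most one input bit.

The transformer keeps these six coordinates and two more, $\tilde y_j$ and $o_j=\gamma_j+\delta_j\tilde y_j$. Its first layer sets $\tilde y_j=0$ and $o_j=\gamma_j$. Then follow $6\Delta+1$ identical layers with the score
$$\big\langle(2Gi,\lambda_i,1),\,(b_j,\tilde y_j,\alpha_j-Gb_j^2)\big\rangle=Gi^2-G(i-b_j)^2+\alpha_j+\lambda_i\tilde y_j.$$
Each layer replaces $\tilde y_i$ by the softmax mean of the $o_j$ and recomputes $o_i$. All these numbers stay in $[-1,1]$. The recomputation needs only ReLU, because
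$$\delta y=\tfrac12\big(|y+\delta|-|y-\delta|\big)\qquad(|y|\le1,\ \delta\in\{-1,0,1\}).\tag{4}$$
The transformer accepts if $\tilde y_1>0$ at the end. It is standard, has rational weights, and depends only on $\Delta$.

It remains to bound the error. Let $i$ be an inner node, and subtract the common term $Gi^2$ from its scores. Some child has score at least $-d$. Every position that is not a child, including the end marker, has score at most $d-G$. These positions have total weight at most
$$\zeta=(n+1)e^{2d-G}.$$
Omitting them changes the mean by at most $2\zeta$ and leaves exactly the expression (3), evaluated at the $\tilde y_u$.

If $p_u$ denotes the normalized weight of the child $u$, the partial derivative of (3) in $y_u$ is
$$p_u\delta_u+\lambda_vp_u(\gamma_u+\delta_uy_u-y_v).$$
So (3) is $(2d+1)$-Lipschitz for arguments in $[-1,1]$. By induction, after $t$ of the identical layers, every inner node $i$ of height at most $t$ satisfies
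$$|\tilde y_i-y_i|\le2\zeta(2d+2)^t.$$
For $t=6\Delta+1$ and large $k$, this is less than $\exp(-2^{k^3})$. By Lemma 17, the final $\tilde y_1$ has the sign of $f$. ∎

*Proof of Theorem 3(b).* Definable sets form an o-minimal structure (Fact 19), so $\sigma$ is $C^d$ outside a finite set [vdD98, Chapter 7]. If $\sigma^{(d)}$ vanished everywhere outside that set, $\sigma$ would be piecewise polynomial. Hence $\sigma$ is $C^d$ near some point $c$ with $\sigma^{(d)}(c)\ne0$.

We multiply by finite differences, as in [LTR17]. For small $y_1,\dots,y_d$, applying the fundamental theorem of calculus $d$ times gives
$$2^{-d}\sum_{\omega\in\{\pm1\}^d}\Big(\prod_\nu\omega_\nu\Big)\sigma\Big(c+\frac1d\sum_\nu\omega_\nu y_\nu\Big)=\frac{y_1\cdots y_d}{(2d)^d}\int_{[-1,1]^d}\sigma^{(d)}\Big(c+\frac1d\sum_\nu t_\nu y_\nu\Big)\,dt.$$
After multiplication by the sign of $\sigma^{(d)}(c)$, this equals $(\kappa+o(1))y_1\cdots y_d$ as $y\to0$, for some $\kappa>0$.

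Build a tree for $f$ as in Lemma 17, using this product gadget. Represent each literal $x$ by a leaf of value $\tau x$, where $\tau\in(0,1)$ is now a free parameter. By induction, a subformula $g$ of height $h$ gets the value
$$\kappa_h\tau^{d^h}(g+o(1))\qquad(\tau\to0),$$
with $\kappa_0=1$ and $\kappa_{h+1}=\kappa\kappa_h^d>0$. There are finitely many inputs, and $f\ne0$ on each. So we can fix $\tau$ such that the root always has the sign of $f$.

The tree has $6\Delta$ levels above its leaves. Depending only on its level, a node takes the mean over its children $u$ of either $\delta_uy_u$ or $\delta_u\sigma(c+y_u)$, with $\delta_u\in\{-1,0,1\}$. Let $R$ bound all the numbers $|y_u|$ and $|\sigma(c+y_u)|$ that occur.

Number the nodes as before. The positional encoding at $j$ supplies $j$, $b_j$, $b_j^2$, $R\delta_j$ and $c$. At a leaf with literal $\exp(-a-bz)$, the letter is the bit $z$, and the encoding also supplies $\tau e^{-a}$ and $\tau e^{-a-b}$. All other letters are $0$. The first layer computes the leaf value as $\max\{\tau e^{-a-b},\,\tau e^{-a}-z\}$.

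Each further layer handles one level. At an inner node $i$, the score $2ib_j-b_j^2$ is maximized exactly at the children of $i$. Multiplication by $\delta_j$ is done as in (4), with $R\delta_j$ in place of $\delta$ on the right. After $6\Delta$ such layers, position $1$ holds the root value.

Finally, one positional encoding must serve all $k$ and all output bits. In order of increasing $k$, give each triple $(k,i_0,j_0)$ the least unused sequence length that accommodates its tree. This adds at most $k^3$ dummy positions. These and the end marker receive $b_j=0$, so no inner node attends to them. The length is $2^{O(k^\varepsilon)}$. ∎

*Proof of Corollary 4.* The containments follow from Theorems 1 and 2. In the other cases, fix $c$, take $\delta$ from (H), and apply Theorem 3 with $\varepsilon=\delta/c$. If $L(T)\in\mathsf{NC}^c$, then $\mathsf{ASSIGN}_k$ has circuits of depth $O(k^{c\varepsilon})=O(k^\delta)$, contradicting (H). The case $c=1$ excludes $\mathsf{TC}^0\subseteq\mathsf{NC}^1$. ∎

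**Remark 18.** Deciding whether an edge lies in the lexicographically first maximal matching of a bipartite graph is $\mathsf{CC}$-complete [MS92, CFL14]. Suppose the graph has $E$ edges, listed in greedy order, and pad it to $k>E$ vertices on each side. Give the $t$-th edge weight $2^E-2^{E-t}$ and each non-edge weight $2^E$. Every matching extends to a permutation, so the edges used by an optimal permutation form exactly the greedy matching. Thus, if (H) fails, all of $\mathsf{CC}$ has circuits of depth $O(n^\varepsilon)$ for every $\varepsilon>0$.

## 6 Concluding remarks

The $\mathsf{TC}^0$ bound for exact transformers survives the addition of all definable functions, and it survives the addition of averaging. Under (H), it does not survive both together, nor softmax attention.

**Limitations.** Theorems 1–3 are unconditional, but the negative parts of Corollary 4 rest on (H). We do not have an unconditional separation for softmax transformers, or one from $\mathsf{TC}^0\ne\mathsf{NC}^1$.

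The transformers of Theorem 3 accept with extremely small margins. They are consistent with [Chi25] and make no prediction about floating-point implementations. They also need unbounded sequence length: for bounded length, a softmax transformer with definable components is itself definable, and Proposition 13 puts its language in $\mathsf{TC}^0$.

Our upper bounds are nonuniform. This is unavoidable with real parameters, but our proof of Theorem 1 gives no uniformity even for rational ones.

**Future directions.** Can (H) be replaced by a depth lower bound for some problem in $\mathsf P$? Are exact softmax transformers contained in $\mathsf P/\mathrm{poly}$? If square roots are allowed, uniform attention compares $\sum_i\sqrt{a_i}$ with $\sum_i\sqrt{b_i}$. A positive answer in that setting would therefore put the square-root-sum problem in $\mathsf P/\mathrm{poly}$, an open question highlighted in [BKLZ24].

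## A Omitted proofs in Section 3

### A.1 Proof of Lemma 9

For sets definable from $\exp$ alone, the lemma follows from the truncation argument of [BNZ24, Corollary 1]. In general we use Wilkie's theorem of the complement in the following form.

**Fact 19** ([Wil99]). *The definable sets form an o-minimal structure. Each of them is obtained from zero sets of Pfaffian functions by finitely many unions, intersections, coordinate projections and topological closures.*

Write $A^\eta$ for the open $\eta$-neighbourhood of $A$, with $\emptyset^\eta=\emptyset$. Call $X$ *approximable* if there are $F,D$ and compact sets $K_1\subseteq K_2\subseteq\cdots$ with union $X$ such that, for all $t$ and $\eta>0$, some $Z\in\Omega_{F,D}$ satisfies
$$K_t\subseteq Z\subseteq K_t^\eta.$$

The lemma holds for approximable $X$. Indeed, choose $t$ with $X\cap U\subseteq K_t$, and choose $\eta$ so small that $K_t^\eta$ misses the finite set $U\setminus X$. Then $Z\cap U=X\cap U$.

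It remains to check the constructions in Fact 19. In the last three cases below, the new approximating set is defined from the old ones by a fixed formula in which $t$ and $\eta'$ occur only as coefficients. By Fact 6, its format and degree are therefore bounded.

*Zero sets.* Take $Z=K_t=\{f=0\}\cap[-t,t]^k$ and use Fact 6(3).

*Unions and projections.* Apply the same operation to the compact sets and to their approximations.

*Intersections.* Let $(K_t)$ and $(K'_t)$ belong to $X$ and $X'$. The sets $K_t\cap K'_t$ increase to $X\cap X'$. By compactness, for each $\eta>0$ there is $\eta'>0$ with
$$K_t^{\eta'}\cap(K'_t)^{\eta'}\subseteq(K_t\cap K'_t)^\eta.$$
Intersect the two approximations for $\eta'$.

*Closures.* Use the compact sets $L_t=\overline X\cap[-t,t]^k$. Given $\eta$, compactness provides $\eta'>0$ with $X^{2\eta'}\cap[-t,t]^k\subseteq L_t^\eta$. The increasing open sets $K_u^{\eta'}$ cover $L_t$, so one of them contains it. For this $u$, take $Z$ with $K_u\subseteq Z\subseteq K_u^{\eta'}$. Then
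$$L_t\subseteq Z^{\eta'}\cap[-t,t]^k\subseteq L_t^\eta,$$
as required. ∎

### A.2 Proof of Proposition 15

The construction resembles Pila's examples of analytic curves with many rational points [Pil04, Example 7.5]. We define rational polynomials $s_j$, positive rationals $\eta_j$ and integers $h_j$. Start with $s_0=0$, $\eta_0=1$ and $h_0=0$.

At stage $j\ge1$, choose $h=h_j>h_{j-1}$ so large that two conditions hold.

1. The map $a\mapsto(a/2^h,\ s_{j-1}(a/2^h))$ on $h$-bit integers has a circuit of size at most $h^3$, with output of fixed length. This is possible because evaluating a fixed rational polynomial takes $O(h^2)$ gates.
2. Some function $g_j:\{0,\dots,2^h-1\}\to\{\pm1\}$ needs circuits of size at least $2^{h/2}$. This follows by counting circuits.

Let $P$ be a rational polynomial with $P(a/2^h)=g_j(a)$ for all $a$. Choose a positive rational $\eta_j\le\eta_{j-1}/4$ such that $|\eta_jP|\le\eta_{j-1}/4$ on the complex disc of radius $j$. Put $s_j=s_{j-1}+\eta_jP$.

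The $s_j$ converge locally uniformly to an entire function $\sigma$ that is real on $\mathbb R$. On $[0,1]$ we have
$$|\sigma-s_j|\le\sum_{i>j}\eta_{i-1}/4\le\eta_j/3.$$
Hence $\sigma(a/2^{h_j})-s_{j-1}(a/2^{h_j})$ has sign $g_j(a)$.

If the set in Proposition 15 had polynomial-size circuits, condition 1 would give circuits of size $h_j^{O(1)}$ for all the $g_j$. This contradicts condition 2. ∎
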